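# Active Brownian particle in a harmonic trap: all moments in closed form, a soft–stiff duality, and a proof of re-entrance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an active Brownian particle with translational diffusion in a $d$-dimensional harmonic trap. Its moments have so far been generated one order at a time from recursion relations. We solve these recursions: every moment of the position, at any time and for any initial condition, is a finite sum of explicit products labelled by Young diagrams. The steady-state formula reveals a duality that exchanges the trap relaxation rate with the rotational diffusion constant while changing the dimension. Using it, we prove that the steady density has a single central peak at every activity when the scaled stiffness satisfies $\beta\le(d-1)/(d+1)$. At large Péclet number $\lambda$, we prove that an off-centre peak appears at intermediate stiffness and disappears again at $\beta=\lambda^2/d-(d-1)+O(\lambda^{-2})$.

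## 1. Introduction

A self-propelled particle in a trap is one of the simplest systems with a non-equilibrium steady state. Experiments on Janus colloids show that stiffening the trap can move the most probable position away from the centre [1]. The standard model of this effect is the active Brownian particle (ABP), which swims at constant speed along a diffusing orientation.

Chaudhuri and Dhar [2] gave a Laplace transform procedure that yields any chosen moment of the harmonically trapped ABP in $d$ dimensions. They carried it out to fourth order, and read a passive–active–passive re-entrance from the kurtosis. Recent extensions of their method also work to fourth order [3]. In two dimensions, Malakar et al. [4] expanded the steady state in powers of the activity and found the re-entrance numerically from this series. Caraglio and Franosch [5] obtained a similar expansion of the propagator. The coefficients of both series are defined recursively.

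Other moment recursions appear in [6, 7]. Frydel [8] gave a steady-state recursion for general $d$, and stressed that it has no known general solution. For the run-and-tumble particle, by contrast, the steady state is now known in closed form in every dimension [9].

This paper makes three contributions.

1. We solve the ABP moment hierarchy for all orders, times and dimensions, Eqs. (15) and (16). The steady state reduces to a single sum over Young diagrams, Eq. (18).
2. We derive an exact duality between soft and stiff traps, Eq. (21). It explains and generalizes a coincidence between $d=2$ and $d=3$ that Frydel noticed in tables of moments [8].
3. We prove re-entrance for the shape of the density itself, in every dimension, and locate the re-entrant boundary at large activity, Eqs. (24), (26) and (29).

The combinatorial tools come from another field. The weights in Sec. 3 are a special case of Nekrasov's instanton weights [10], whose link with non-stationary Mathieu–Toda equations is known [11]. The addition of a box to a diagram was analysed by Kerov [12]. The pole cancellation we use is Nekrasov's [13], in the form from which Jeong, Lee and Nekrasov derived a "quantum TQ equation" [14]. What is new here is the identification of the ABP hierarchy with that equation, and the consequences for the trapped particle. We derive all the combinatorial identities that we need.

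Sec. 2 reduces the dynamics to a hierarchy of moment equations, and Sec. 3 solves it. Sec. 4 treats the duality and the phase diagram. Sec. 5 summarizes the results and their limits.

## 2. The Langevin equation and the moment hierarchy

The particle has position $\mathbf r\in\mathbb R^d$, with $d\ge2$, and unit orientation $\hat{\mathbf u}$. Let $v_0$ be its speed, $D$ and $D_r$ its translational and rotational diffusion constants, and $\mu k$ the relaxation rate in the trap. As in [2], we measure time in units of $1/D_r$ and length in units of $\sqrt{D/D_r}$, and set $\lambda=v_0/\sqrt{DD_r}$ and $\beta=\mu k/D_r$. Then

$$d\mathbf r=(\lambda\hat{\mathbf u}-\beta\mathbf r)\,dt+\sqrt2\,d\mathbf B,$$

where $\mathbf B$ is a standard Brownian motion. Independently, $\hat{\mathbf u}$ diffuses with the spherical Laplacian as its generator. Integration gives

$$\mathbf r(t)=\mathbf r_0e^{-\beta t}+\frac{\lambda}{\beta}\mathbf R(t)+\mathbf G(t),\qquad \mathbf R(t)=\beta\int_0^te^{-\beta(t-t')}\hat{\mathbf u}(t')\,dt'. \tag{1}$$

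Here $\mathbf G$ is an independent centred Gaussian with variance $(1-e^{-2\beta t})/\beta$ per component. The active part $\mathbf R$ lies in the unit ball. It is the whole scaled displacement when $D=0$.

Fix a unit vector $\mathbf e$ and define

$$y=\frac{1-\mathbf e\cdot\hat{\mathbf u}}2,\qquad S(t)=\int_0^te^{-\beta(t-t')}[1-y(t')]\,dt'.$$

Then

$$\mathbf e\cdot\mathbf R=2\beta S-(1-e^{-\beta t}). \tag{2}$$

Since $\mathbf e$ is arbitrary, the moments of $S$ determine all moments of $\mathbf r$.

Put $\nu=(d-1)/2$. The variable $y$ is itself a diffusion, with generator

$$\mathcal L=y(1-y)\partial_y^2+\nu(1-2y)\partial_y .$$

This operator is symmetric with respect to the probability measure $d\varpi\propto[y(1-y)]^{\nu-1}dy$, which describes a uniformly distributed orientation. Its eigenfunctions are the Gegenbauer polynomials

$$\phi_\ell(y)=(-1)^\ell\,{}_2F_1(-\ell,\ell+2\nu-1;\nu;y),\qquad \mathcal L\phi_\ell=-E_\ell\phi_\ell,\qquad E_\ell=\ell(\ell+2\nu-1).$$

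They satisfy $\int\phi_\ell\phi_{\ell'}\,d\varpi=\delta_{\ell\ell'}/N_\ell$, where $N_0=1$ and $N_\ell=(2\ell+d-2)(\ell+d-3)!/[\ell!\,(d-2)!]$ for $\ell\ge1$. With $(a)_m=\Gamma(a+m)/\Gamma(a)$, Rodrigues' formula gives

$$\int y^m\phi_\ell\,d\varpi=\gamma_\ell(m):=m(m-1)\cdots(m-\ell+1)\,\frac{(\nu)_m}{(2\nu)_{m+\ell}}. \tag{3}$$

We have $\dot S=1-y-\beta S$ and $\mathcal Ly^m=m(m+\nu-1)y^{m-1}-E_my^m$. Hence the moments $M_{m,n}=\langle y^mS^n\rangle/n!$ obey

$$(\partial_t+E_m+n\beta)M_{m,n}=m(m+\nu-1)M_{m-1,n}+M_{m,n-1}-M_{m+1,n-1}, \tag{4}$$

with $M_{m,-1}=0$. This system is triangular, first in $n$ and then in $m$, so its initial data determine it uniquely.

We first look for modes $M_{m,n}=e^{-E_\ell t}\Phi^\ell_{m,n}$. They satisfy

$$(E_m-E_\ell+n\beta)\,\Phi^\ell_{m,n}=m(m+\nu-1)\Phi^\ell_{m-1,n}+\Phi^\ell_{m,n-1}-\Phi^\ell_{m+1,n-1},\qquad \Phi^\ell_{m,0}=\gamma_\ell(m). \tag{5}$$

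The $E_m$ are integers. For irrational $\beta$ of either sign, the prefactor on the left is therefore non-zero for $n\ge1$, and the solution is unique. We take $\beta$ irrational in the derivations. The physical moments are continuous in $\beta>0$, so rational values follow by taking the limit of the complete finite sum.

## 3. Closed-form calculation of the moments

### 3.1 Weight of a Young diagram

A Young diagram $\sigma$ has rows of lengths $\sigma_1\ge\sigma_2\ge\cdots$, columns of lengths $\sigma'_j$, and $|\sigma|$ boxes. The box $s=(i,j)$ has arm $a=\sigma_i-j$, leg $l=\sigma'_j-i$ and content

$$c_s=(j-1)+(i-1)\beta .$$

We assign to the diagram the weight

$$w_\sigma=\prod_{s\in\sigma}\frac1{(a+1-\beta l)\,(\beta(l+1)-a)}. \tag{6}$$

With $\epsilon=1+\beta$, define

$$\Theta(x)=\frac{(x-1)(x-\beta)}{x(x-\epsilon)},\qquad \mathcal Y_\sigma(x)=x\prod_{s\in\sigma}\Theta(x-c_s).$$

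Note that $\Theta(-x)=\Theta(x+\epsilon)$ and $\Theta(x)=1+\beta/x^2+O(x^{-3})$.

The product telescopes along each row. For a diagram with $L$ rows,

$$\mathcal Y_\sigma(x)=(x-L\beta)\prod_{i=1}^L\frac{x-\sigma_i-(i-1)\beta}{x-\sigma_i-i\beta}.$$

Factors from adjacent rows of equal length cancel. What remains is a simple zero at the content of each box that can be added to $\sigma$, and a simple pole at $c_s+\epsilon$ for each box $s$ that can be removed.

Let $\sigma^+$ be obtained by adding the box $(I,J)$, of content $c$. Telescoping along the rows $i<I$, and along the columns of the remaining part, gives $\mathcal Y_\sigma(x)=(x-c)H(x)$ with

$$H(x)=\prod_{i<I}\frac{x-\sigma_i-(i-1)\beta}{x-\sigma_i-i\beta}\ \prod_{j<J}\frac{x-(j-1)-\sigma'_j\beta}{x-j-\sigma'_j\beta}.$$

Adding the box changes $1/w_\sigma$ in three ways.

- The new box contributes a factor $\beta$.
- Each box $(i,J)$ with $i<I$ has its leg raised by one. This gives the factor
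$$\frac{a+1-\beta(l+1)}{a+1-\beta l}\cdot\frac{\beta(l+2)-a}{\beta(l+1)-a}.$$
The two fractions are the $i$-th row factor of $H$ at $x=c$ and at $x=c+\epsilon$.
- Each box $(I,j)$ with $j<J$ has its arm raised by one. This gives the factor
$$\frac{\beta(l+1)-a-1}{\beta(l+1)-a}\cdot\frac{a+2-\beta l}{a+1-\beta l}.$$
The two fractions are the $j$-th column factor of $H$ at the same two points.

Thus $w_\sigma/w_{\sigma^+}=\beta H(c)H(c+\epsilon)$. Since

$$\mathcal Y_{\sigma^+}(x+\epsilon)=\frac{(x-c+1)(x-c+\beta)}{x-c}\,H(x+\epsilon),$$

this can be written as

$$w_{\sigma^+}\operatorname*{Res}_{x=c}\mathcal Y_{\sigma^+}(x+\epsilon)=w_\sigma\operatorname*{Res}_{x=c}\frac1{\mathcal Y_\sigma(x)}. \tag{7}$$

### 3.2 Solution of the recursion

Fix $\ell\ge0$ and set

$$b_1=\ell+2\nu,\qquad b_2=1-\ell,\qquad A(x)=(x-b_1)(x-b_2),\qquad p(x)=(x-1)(x-\nu).$$

For a pair of diagrams $(\sigma,\tau)$, place each box of $\sigma$ at $x_s=b_1+c_s$ and each box of $\tau$ at $x_s=b_2+c_s$. The weight of the pair is

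$$\begin{aligned}W_{\sigma\tau}=w_\sigma w_\tau&\prod_{s\in\sigma}\frac{p(x_s)}{(x_s-b_2)(x_s-b_2+\epsilon)}\ \prod_{s'\in\tau}\frac{p(x_{s'})}{(x_{s'}-b_1)(x_{s'}-b_1+\epsilon)}\\ \times&\prod_{s\in\sigma,\ s'\in\tau}\frac1{\Theta(x_s-x_{s'})\,\Theta(x_{s'}-x_s)}.\end{aligned} \tag{8}$$

For now we treat $\nu$ and $m$ as generic real numbers, with $2\nu\notin\mathbb Z+\beta\mathbb Z$. The zeros and poles coming from the two diagrams then never coincide.

Let $\mathcal Y_{\sigma\tau}(x)=\mathcal Y_\sigma(x-b_1)\,\mathcal Y_\tau(x-b_2)$. Adding a box at position $x_*$ to $\sigma$ multiplies the factors of (8) other than $w_\sigma$ by

$$\frac{p(x_*)}{\mathcal Y_\tau(x_*-b_2)\,\mathcal Y_\tau(x_*-b_2+\epsilon)}.$$

The corresponding statement holds for a box added to $\tau$. Marking the enlarged pair by $+$, we obtain from (7)

$$W^+\operatorname*{Res}_{x=x_*}\mathcal Y^+(x+\epsilon)=W\operatorname*{Res}_{x=x_*}\frac{p(x)}{\mathcal Y(x)}. \tag{9}$$

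Now define, with the product running over the boxes of both diagrams,

$$Q_{\sigma\tau}(m)=\prod_s\frac{m+x_s+\beta}{m+x_s},\qquad Z_n(m)=\sum_{|\sigma|+|\tau|=n}W_{\sigma\tau}\,Q_{\sigma\tau}(m). \tag{10}$$

Box by box, one checks that

$$\mathcal Y_{\sigma\tau}(-m)=A(-m)\,\frac{Q_{\sigma\tau}(m)}{Q_{\sigma\tau}(m+1)}. \tag{11}$$

Consider the rational function

$$T(x)=\sum_{|\sigma|+|\tau|=n}WQ(m)\,\mathcal Y(x+\epsilon)\ -\ \frac{m+x+\beta}{m+x}\sum_{|\sigma|+|\tau|=n-1}WQ(m)\,\frac{p(x)}{\mathcal Y(x)}. \tag{12}$$

The first sum has a simple pole for each pair of size $n$ with a marked removable box. The second has one for each pair of size $n-1$ with a marked addable box. These two sets are in bijection. The prefactor of the second sum supplies the factor by which $Q$ changes when the box is added, so by (9) the residues cancel in pairs.

The only remaining pole is at $x=-m$, and (11) gives its residue. At infinity, $\mathcal Y(x+\epsilon)=A(x+\epsilon)+n\beta+O(1/x)$ for a pair of size $n$, and $p/\mathcal Y\to1$. Therefore

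$$T(x)=[A(x+\epsilon)+n\beta]\,Z_n(m)-Z_{n-1}(m)-\frac{\beta}{x+m}\,\frac{p(-m)}{A(-m)}\,Z_{n-1}(m+1).$$

Set $x=-m-\beta$. The second term of (12) then vanishes, and by (11) the first equals $A(1-m)Z_n(m-1)$. Hence

$$[A(1-m)+n\beta]\,Z_n(m)=A(1-m)Z_n(m-1)+Z_{n-1}(m)-\frac{p(-m)}{A(-m)}Z_{n-1}(m+1). \tag{13}$$

Our choice of $b_1$, $b_2$ and $p$ gives

$$\begin{gathered}A(1-m)=E_m-E_\ell,\qquad A(1-m)\,\gamma_\ell(m)=m(m+\nu-1)\,\gamma_\ell(m-1),\\ \frac{p(-m)}{A(-m)}\,\gamma_\ell(m)=\gamma_\ell(m+1).\end{gathered} \tag{14}$$

Multiplying (13) by $\gamma_\ell(m)$ shows that $\gamma_\ell(m)Z_n(m)$ satisfies (5).

Because $p(1)=0$, the weight vanishes if $\tau$ contains the box $(1,\ell+1)$. So $\tau$ has at most $\ell$ columns. The factors of $Q$ telescope down each of these columns, and the remaining denominators cancel the factor $m(m-1)\cdots(m-\ell+1)$ in $\gamma_\ell$. We arrive at

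$$\boxed{\ \Phi^\ell_{m,n}(\beta)=\frac{(\nu)_m}{(2\nu)_{m+\ell}}\sum_{\substack{|\sigma|+|\tau|=n\\ \tau_1\le\ell}}W_{\sigma\tau}\prod_{j=1}^{\ell}\big(m+j-\ell+\beta\tau'_j\big)\prod_{s\in\sigma}\frac{m+x_s+\beta}{m+x_s}\ } \tag{15}$$

It remains to pass to the physical values of $m$ and $\nu$. For generic $\nu$, (15) is regular at all integers $m\ge-1$. So (5) holds at integer $m\ge0$, and the term with $\Phi^\ell_{-1,n}$ drops out at $m=0$.

Next let $2\nu$ tend to the integer $d-1$, and call $n_1$ the integer part of $n_1+n_2\beta$. For $\ell\ge1$, the differences $x_s-b_2$, $x_{s'}-b_1$ and $x_s-x_{s'}$ have integer parts of modulus at least $\ell+2\nu\ge2$. No denominator in (8) can then vanish. For $\ell=0$, the factor $x_s-b_2$ cancels against $p(x_s)$, and

$$W_{\sigma\emptyset}=w_\sigma\prod_{s\in\sigma}\frac{\nu+c_s}{2\nu+\beta+c_s}.$$

In both cases $m+x_s\neq0$ for $m\ge0$. Every term is thus continuous in the limit, and (15) is the solution of (5) for all $d\ge2$.

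### 3.3 Moments at arbitrary time

To impose an initial condition we expand in the modes. Let $\mathcal H=\mathcal L+z(1-y)$, and work with formal power series in $z$ whose coefficients are polynomials in $y$.

The operator $n\beta-E_\ell-\mathcal L$ is invertible on polynomials for $n\ge1$. Hence the equation

$$\beta z\,\partial_zF_\ell=(\mathcal H+E_\ell)F_\ell$$

has a unique solution $F_\ell(z,y;\beta)=\phi_\ell(y)+O(z)$. Its coefficient of $z^n$ involves only those $\phi_j$ with $|j-\ell|\le n$. Multiplying the equation by $y^m$ and integrating reproduces (5). Therefore

$$\int y^mF_\ell\,d\varpi=\sum_nz^n\,\Phi^\ell_{m,n}(\beta),$$

and $\Phi^\ell_{m,n}=0$ for $\ell>m+n$.

Reversing the sign of $\beta$ gives the dual basis. Indeed, since $\mathcal H$ is symmetric, the overlap $O(z)=\int F_\ell(z,y;\beta)\,F_{\ell'}(z,y;-\beta)\,d\varpi$ satisfies

$$\beta z\,\partial_zO=(E_\ell-E_{\ell'})\,O .$$

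For irrational $\beta$ this forces $O$ to be constant, so $O=\delta_{\ell\ell'}/N_\ell$.

Order by order in $z$, we can expand $y^{m'}=\sum_\ell B_\ell(z)F_\ell(z,y;\beta)$. The dual basis gives $B_\ell(z)=N_\ell\sum_nz^n\Phi^\ell_{m',n}(-\beta)$. The series

$$\Psi=\sum_\ell e^{-E_\ell t}\,B_\ell(ze^{-\beta t})\,F_\ell(z,y;\beta)$$

satisfies $(\partial_t+\beta z\partial_z)\Psi=\mathcal H\Psi$ and equals $y^{m'}$ at $t=0$. The coefficients of $z^n$ in $\int y^m\Psi\,d\varpi$ therefore solve (4), with initial data $\delta_{n0}\int y^{m+m'}d\varpi$. By uniqueness, for a uniformly distributed initial orientation,

$$\boxed{\ \big\langle y(0)^{m'}y(t)^mS(t)^n\big\rangle=n!\sum_{n'=0}^{n}\ \sum_{\ell=0}^{m+n-n'}N_\ell\,e^{-(E_\ell+n'\beta)t}\ \Phi^\ell_{m,n-n'}(\beta)\,\Phi^\ell_{m',n'}(-\beta)\ } \tag{16}$$

A fixed initial orientation requires no further recursion. By (4), the conditional moment is a polynomial of degree at most $m+n$ in $y_0=y(0)$. It therefore equals its Gegenbauer expansion,

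$$\big\langle y(t)^mS(t)^n\,\big|\,y_0\big\rangle=\sum_{j=0}^{m+n}N_j\,\phi_j(y_0)\,\big\langle\phi_j(y(0))\,y(t)^mS(t)^n\big\rangle ,$$

and the averages on the right are given by (16). Together with (1) and (2), this yields every moment of $\mathbf r(t)$ for arbitrary $\mathbf r_0$ and $\hat{\mathbf u}_0$.

As an example, take the term of $\langle\mathbf r^4\rangle$ that decays as $e^{-2(d+\beta)t}$, for $\mathbf r_0=0$. It comes from $\ell=n'=2$ and $n=4$. Only the pair $\sigma=\emptyset$, $\tau=(2)$ contributes to $\Phi^2_{0,2}$, and

$$\Phi^2_{0,2}(\beta)=\frac1{4d(d+2)(d-\beta)(d+1-\beta)}.$$

The amplitude of this term is thus

$$\frac{d(d+2)}3\,(2\lambda)^4\,4!\,N_2\,\Phi^2_{0,2}(\beta)\,\Phi^2_{0,2}(-\beta)=\frac{4(d-1)\lambda^4}{d\,(d^2-\beta^2)\,[(d+1)^2-\beta^2]},$$

in agreement with [2].

### 3.4 Steady state

As $t\to\infty$, only the term $\ell=n'=0$ survives in (16), and $\tau$ is empty. Write $\xi=\mathbf e\cdot\mathbf R$, so that $\beta S=(1+\xi)/2$. The joint moments of orientation and position are

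$$\Big\langle y^m\Big(\frac{1+\xi}2\Big)^n\Big\rangle=n!\,\beta^n\frac{(\nu)_m}{(2\nu)_m}\sum_{|\sigma|=n}w_\sigma\prod_{s\in\sigma}\frac{(\nu+c_s)(2\nu+m+\beta+c_s)}{(2\nu+\beta+c_s)(2\nu+m+c_s)}. \tag{17}$$

For $m=0$ this simplifies to

$$\boxed{\ \Big\langle\Big(\frac{1+\xi}2\Big)^n\Big\rangle=n!\,\beta^n\sum_{|\sigma|=n}w_\sigma\prod_{s\in\sigma}\frac{\nu+c_s}{2\nu+c_s}\ } \tag{18}$$

For $n=2$ there are two diagrams, with $w_{(2)}=1/[2\beta(\beta-1)]$ and $w_{(1,1)}=1/[2\beta^2(1-\beta)]$. Their poles at $\beta=1$ cancel, and (18) gives the known value $\langle\xi^2\rangle=\beta/[d(d-1+\beta)]$.

The steady state is isotropic, so with $R=|\mathbf R|$,

$$\langle R^{2n}\rangle=\frac{(d/2)_n}{(1/2)_n}\,\langle\xi^{2n}\rangle. \tag{19}$$

Set $\zeta=\lambda^2R^2/\beta$. Convolving with the Gaussian in (1) and averaging over directions gives the density

$$\begin{aligned}P(r)&=\Big(\frac\beta{2\pi}\Big)^{d/2}e^{-\beta r^2/2}\,\Big\langle e^{-\zeta/2}\,{}_0F_1\Big(;\frac d2;\frac{\beta r^2\zeta}4\Big)\Big\rangle\\ &=\Big(\frac\beta{2\pi}\Big)^{d/2}e^{-\beta r^2/2}\sum_{n\ge0}\Big(-\frac{\lambda^2}{2\beta}\Big)^n\frac{\langle\xi^{2n}\rangle}{(1/2)_n}\,L_n^{(d/2-1)}\Big(\frac{\beta r^2}2\Big).\end{aligned} \tag{20}$$

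The second line uses the Laguerre generating function $\sum_nL_n^{(\alpha)}(x)z^n/(\alpha+1)_n=e^z\,{}_0F_1(;\alpha+1;-xz)$. It converges for all parameters because $\zeta$ is bounded. For $d=2$ it is the series of [4], and (18) now supplies its coefficients explicitly.

## 4. Duality and re-entrance

**Duality.** For $\ell=0$, the recursion (5) defines $\langle\xi^n\rangle$ as a rational function of $\nu$ and $\beta$, with no poles for $\nu,\beta>0$. We use it to define these moments for all real $d>1$. Eq. (18), derived for generic $\nu$, is then an identity of rational functions.

Replace $(\nu,\beta)$ by $(\nu/\beta,1/\beta)$ and transpose each diagram. Every content is divided by $\beta$, so the product in (18) is unchanged. Arms and legs are exchanged, so $w_\sigma$ is multiplied by $\beta^{2n}$, and the factor $\beta^nw_\sigma$ is also unchanged. Hence, for every $n$,

$$\boxed{\ \langle\xi^n\rangle_{d,\beta}=\langle\xi^n\rangle_{d',\beta'},\qquad d'=1+\frac{d-1}\beta,\qquad \beta'=\frac1\beta\ } \tag{21}$$

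In physical units, (21) exchanges $D_r$ and $\mu k$ at fixed orientational relaxation rate $(d-1)D_r$. For example, $\mathbf R$ for a planar ABP at $\beta=1/N$ is distributed exactly as the planar projection of $\mathbf R$ for an $(N+1)$-dimensional ABP at $\beta=N$. The case $N=2$ is the coincidence observed in [8].

We call the steady state *passive* if $P(r)$ is non-increasing in $r$. Otherwise $P$ has an off-centre maximum, and we call the state *active*.

**Soft traps.** The duality presents a particle in a soft trap as the projection of one in a higher dimension. To use this for non-integer $d'$, we must show that the continued radial moments still belong to a probability distribution.

For integer $d$, the pair $(\eta,\omega)=(\hat{\mathbf u}\cdot\mathbf R,\,R^2)$ moves in the compact set $K=\{\eta^2\le\omega\le1\}$, with generator

$$\mathcal A=\big[(\omega-\eta^2)\partial_\eta^2-(d-1)\eta\,\partial_\eta\big]+\beta\big[(1-\eta)\partial_\eta+2(\eta-\omega)\partial_\omega\big].$$

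Now take any real $d>1$ and any polynomial $f$. At a point where $f$ attains its maximum on $K$, both brackets applied to $f$ are non-positive:

- The first acts along the segment $|\eta|\le\sqrt\omega$. At an interior maximum, $\partial_\eta f=0$ and $\partial_\eta^2f\le0$. At an endpoint, $\omega-\eta^2=0$ and $\eta\,\partial_\eta f\ge0$.
- The second differentiates along the flow that moves $\mathbf R$ straight towards $\hat{\mathbf u}$. This flow preserves $K$.

So the linear space of functions $\mathcal Af$ is disjoint from the open cone of strictly positive continuous functions on $K$. By the Hahn–Banach and Riesz theorems, there is a probability measure on $K$ with $\langle\mathcal Af\rangle=0$ for all polynomials $f$. Its moments obey

$$[j(j+d-2)+\beta(j+2n)]\langle\eta^j\omega^n\rangle=j(j-1)\langle\eta^{j-2}\omega^{n+1}\rangle+\beta j\langle\eta^{j-1}\omega^n\rangle+2\beta n\langle\eta^{j+1}\omega^{n-1}\rangle. \tag{22}$$

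By induction on $j+2n$ and then on $j$, they are unique, and are rational in $d$ with no poles for $d>1$. For integer $d$ they are the moments of the ABP. Eq. (19), with $\omega$ in place of $R^2$, thus equates two rational functions of $d$ at all integers $d\ge2$. It therefore holds for every real $d>1$.

Applying (19) at both $(d,\beta)$ and $(d',\beta')$, and using (21), we find

$$\langle R^{2n}\rangle_{d,\beta}=\frac{(d/2)_n}{(d'/2)_n}\,\langle\omega^n\rangle_{d',\beta'}. \tag{23}$$

For $d'>d$, the density on $\mathbb R^d$ proportional to $(\omega-R^2)_+^{(d'-d)/2-1}$ has radial moments $\omega^n(d/2)_n/(d'/2)_n$. Bounded variables are determined by their moments. So (23) states that the law of $\mathbf R$ is a mixture of these densities over $\omega$, where $\omega=0$ stands for a point mass at the origin.

When $d'\ge d+2$, each of these densities is non-increasing in $R$. The law of $\mathbf R$ is then a mixture of uniform distributions on centred balls. The convolution of such a ball with an isotropic Gaussian decreases radially, as one sees by integrating along chords parallel to $\mathbf r$. The condition $d'\ge d+2$ therefore gives

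$$\boxed{\ \beta\le\frac{d-1}{d+1}\quad\Longrightarrow\quad\text{passive, for every }\lambda\ } \tag{24}$$

**Stiff traps.** With $\rho=\beta r^2/2$, the first line of (20) gives

$$\frac{dP}{d\rho}\propto e^{-\rho}\sum_{n\ge0}\frac{\rho^n}{n!\,(d/2)_{n+1}}\,\Big\langle e^{-\zeta/2}\Big(\frac\zeta2\Big)^n(\zeta-d-2n)\Big\rangle , \tag{25}$$

with a positive constant of proportionality. From (22), or from [2], the mean of $\zeta$ and its relative variance are

$$\bar\zeta=\frac{\lambda^2}{\beta+d-1},\qquad v=\frac{\operatorname{Var}\zeta}{\bar\zeta^2}=\frac{2(d-1)}{(d+\beta)(d-1+3\beta)}.$$

Since $\zeta\le\lambda^2/\beta$, all terms of (25) with $n\ge1$ are non-positive when $\lambda^2/\beta\le d+2$. An increasing and a decreasing function of $\zeta$ have non-positive covariance, so the average in the $n=0$ term is at most $(\bar\zeta-d)\langle e^{-\zeta/2}\rangle$. This is non-positive when $\bar\zeta\le d$. Hence

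$$\boxed{\ \beta\ge\max\Big\{\frac{\lambda^2}d-(d-1),\ \frac{\lambda^2}{d+2}\Big\}\quad\Longrightarrow\quad\text{passive}\ } \tag{26}$$

The first entry is the larger one once $\lambda^2\ge d(d-1)(d+2)/2$.

**Intermediate stiffness.** We use two sufficient conditions for the active state.

The first turns the kurtosis into a test of shape. A non-increasing density is a mixture of uniform balls, of random radius $r_*$ say (Khinchin's representation). Then

$$\langle r^2\rangle=\frac d{d+2}\langle r_*^2\rangle,\qquad \langle r^4\rangle=\frac d{d+4}\langle r_*^4\rangle .$$

Since $\langle r_*^4\rangle\ge\langle r_*^2\rangle^2$, the kurtosis $\mathcal K=d\langle r^4\rangle/[(d+2)\langle r^2\rangle^2]-1$ of a passive state is at least $-2/(d+4)$. In our variables the kurtosis of [2] is $\mathcal K=-\frac{2-dv}{d+2}\big(\frac{\bar\zeta}{d+\bar\zeta}\big)^2$. So the state is active whenever

$$\frac{2-dv}{d+2}\Big(\frac{\bar\zeta}{d+\bar\zeta}\Big)^2>\frac2{d+4}. \tag{27}$$

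This holds for large $\bar\zeta$ provided $v<4/[d(d+4)]$. Equivalently, $\beta>\beta_*$, where $\beta_*$ is the positive root of

$$2(d+\beta)(d-1+3\beta)=d(d-1)(d+4).$$

One finds $\beta_*=(\sqrt{97}-7)/6\approx0.475$ for $d=2$, and $\beta_*=(\sqrt{301}-11)/6\approx1.058$ for $d=3$.

The second condition uses the $n=0$ term of (25). Let $h(\zeta)=(\zeta-d)e^{-\zeta/2}$. If $\langle h\rangle>0$, the centre is a local minimum and the state is active. Since $h''\ge-(d+4)/4$ for $\zeta\ge0$, Taylor's theorem gives

$$\langle h\rangle\ge(\bar\zeta-d)\,e^{-\bar\zeta/2}-\frac{d+4}8\,v\,\bar\zeta^2. \tag{28}$$

Fix any $\beta_1>\beta_*$. Because $v$ decreases with $\beta$, there is a $\zeta_1>d$ such that (27) holds whenever $\beta\ge\beta_1$ and $\bar\zeta\ge\zeta_1$.

For $d<\bar\zeta\le\zeta_1$, use $v\le2(d-1)/(\beta+d-1)^2=2(d-1)\bar\zeta^2/\lambda^4$. The right side of (28) is then positive as soon as

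$$\bar\zeta>d+\frac{d^2C}{\lambda^4},\qquad C=\frac{(d-1)(d+4)}{4d^2}\,\zeta_1^4\,e^{\zeta_1/2}.$$

This inequality follows from $\beta+d-1\le\lambda^2/d-C/\lambda^2$. Combining the two ranges of $\bar\zeta$, we obtain

$$\boxed{\ \beta_1\le\beta\le\frac{\lambda^2}d-(d-1)-\frac C{\lambda^2}\quad\Longrightarrow\quad\text{active}\ } \tag{29}$$

The constant $C$ depends only on $d$ and $\beta_1$.

**Phase diagram.** Eqs. (24), (29) and (26) prove the sequence passive–active–passive in every dimension, for all sufficiently large $\lambda$. The first crossover lies between $(d-1)/(d+1)$ and $\beta_*+o(1)$. The re-entrant crossover lies at

$$\beta=\frac{\lambda^2}d-(d-1)+O(\lambda^{-2}).$$

This fixes both the prefactor and the constant term in the heuristic estimate $\beta\sim\lambda^2$ of [2, 4].

For $D=0$ the position is proportional to $\mathbf R$, whose kurtosis is $-(2-dv)/(d+2)$. The first test then shows that the state is active for all $\beta>\beta_*$. Re-entrance of the shape therefore requires translational diffusion, as was inferred from the kurtosis in [2].

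The passive bounds lie close to published numerical values for the points where the curvature of $P$ at the centre changes sign.

| Case | Proved passive | Numerical crossover |
|---|---|---|
| $d=2$, $D=0$ | $\beta\le1/3$ | $\beta\approx0.3348$ [8] |
| $d=3$, $D=0$ | $\beta\le1/2$ | $\beta\approx0.5349$ [8] |
| $d=2$, $\lambda=4$, soft side | $\beta\le1/3$ | $\beta\approx0.35$ [4] |
| $d=2$, $\lambda=4$, stiff side | $\beta\ge7$ | $\beta\approx6.8$ [4] |

## 5. Discussion

We have solved the moment hierarchy of the harmonically trapped ABP in closed form, at all times and in all dimensions. The steady-state solution has a symmetry, transposition of Young diagrams, that is not visible in the equation of motion. It maps soft traps to stiff traps in another dimension, and it forces a single central peak for $\beta\le(d-1)/(d+1)$. Together with bounds on the stiff side, this establishes re-entrance as a property of the density.

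The results have limits. The number of diagrams grows quickly with the order, so the recursion remains the faster way to tabulate high moments. Individual terms have poles at rational $\beta$, which cancel only in the sum. The first crossover is bracketed but not located exactly, and we have not proved that the shape changes only once inside either bracket.

The duality can be tested directly. After the thermal Gaussian is removed and lengths are scaled by $v_0/\mu k$, a planar swimmer with $\mu k=D_r/2$ and a three-dimensional swimmer with $\mu k=2D_r$ must have identical one-coordinate histograms. Our derivation of this symmetry is algebraic, and an explanation in terms of trajectories remains to be found.
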